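# Semisimplicity, deduction theorems and discriminator varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a variety of finite type is a discriminator variety if and only if it is semisimple, arithmetical and has the congruence extension property. This follows from a general theorem under which semisimplicity turns a local deduction theorem into a global one. For bounded residuated lattices we show that semisimplicity itself implies congruence extension. Hence every semisimple variety of bounded FL-algebras is a discriminator variety. No commutativity, integrality or associativity is needed, and finitely many modal operators may be added. Examples show that the hypotheses cannot be dropped.

## 1. Introduction

A variety is *semisimple* if its subdirectly irreducible members are simple. It is a *discriminator variety* if some term $t$ satisfies $t(a,a,c)=c$, and $t(a,b,c)=a$ for $a\ne b$, in every subdirectly irreducible member. Discriminator varieties are semisimple and arithmetical (congruence distributive and congruence permutable), and they have the congruence extension property (CEP) [16].

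### Previous results

Fried and Kiss [7] and Blok, Köhler and Pigozzi [3] showed that discriminator varieties are exactly the semisimple congruence permutable varieties with equationally definable principal congruences (EDPC). The semisimple varieties with EDPC are the *filtral* ones [6, 7].

In logical terms, EDPC is a global deduction theorem and CEP is a local one. For locally finite congruence distributive varieties the two are equivalent (see [5, Corollary 16]). In general EDPC is much stronger.

Outside the locally finite case, the implication "semisimple $\Rightarrow$ discriminator" has been proved one class at a time. The main cases are:

- $\mathrm{FL_{ew}}$-algebras, by Kowalski [9];
- modal algebras with finitely many modalities, by Kowalski and Kracht [10];
- bounded weak-commutative residuated lattices with an S4-like operator, by Takamura [13];
- double Heyting algebras and certain expansions of dually pseudocomplemented Heyting algebras, by Taylor [14, 15].

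Extending work of Raftery [12], Lávička and Přenosil [11] showed that, given an inconsistency lemma, semisimplicity is equivalent to a law of the excluded middle. They used this to describe the semisimple varieties of bounded $\mathrm{FL_e}$-algebras and of modal Heyting algebras.

The negation in their law is in general an infinite family of formulas, and reducing it to one formula takes a separate calculation for each logic. Their descriptions do not cover the full Lambek calculus FL, which has no local deduction theorem.

### New results

**Theorem A.** *Let $\mathcal V$ be a variety of finite type.*

1. *$\mathcal V$ is a discriminator variety if and only if it is semisimple, arithmetical and has the CEP.*
2. *Suppose that the members of $\mathcal V$ have lattice reducts, or that no nontrivial member has a one-element subalgebra. Then $\mathcal V$ is filtral if and only if it is semisimple, congruence distributive and has the CEP.*

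*In both parts, the CEP can be replaced by the condition that nontrivial subalgebras of simple members are simple.*

For a bounded lattice $A$, put $A^+=A$ and let $A^-$ be its order dual. An *operator* is an operation which, for some signs fixed with its symbol, is a map
$$A^{\varepsilon_1}\times\dots\times A^{\varepsilon_n}\to A^{\varepsilon_0}$$
preserving finite joins, including the empty join, in each argument. Normal boxes and diamonds, dual pseudocomplementation and co-implication are examples.

A *bounded residuated algebra* is a bounded lattice $(A,\wedge,\vee,\bot,\top)$ with operations $\cdot,\backslash,/,1$ satisfying
$$1x=x=x1,\qquad xy\le z\iff y\le x\backslash z\iff x\le z/y,$$
possibly expanded by constants and operators. Multiplication need not be associative. The FL-algebras of [11], here called *bounded FL-algebras*, are the associative ones with one extra constant $0$ and no extra operators.

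**Theorem B.** *Every semisimple variety of bounded residuated algebras has the CEP. If its type is finite, it is a discriminator variety.*

For finite signatures, these theorems contain all the implications "semisimple $\Rightarrow$ discriminator" listed above. To my knowledge, Theorem B is new already for $\mathrm{FL_w}$-algebras, for which Section 6 gives explicit equations. Theorem A is derived from Theorem C below, which also applies to logics that are not algebraizable.

Three ideas have precedents. Measuring intersections of principal congruences by depth goes back to Baker [2]. The shortest-derivation argument in Proposition 4 is analogous to the use of word-metric balls by Auslander, Glasner and Weiss [1] for zero-dimensional flows. The final substitution in Lemma 6 adapts the treatment of $\mathrm{FL_e}$ in [11].

## 2. The general theorem

We treat logics and varieties together, using the $k$-deductive systems of Blok and Pigozzi [4]. Fix a countable signature and $k\ge1$. A *formula* is a $k$-tuple of terms. A *system* $L$ is given by any set of axioms and **finitely many** rules, each with finitely many premises.

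A *filter* on an algebra $A$ is a set $F\subseteq A^k$ that contains all instances of the axioms and is closed under the rules. The pair $(A,F)$ is then a *model*. Filters form an algebraic lattice, and preimages of filters under homomorphisms are filters. We write $\operatorname{Fg}$ for filter generation. "Maximal" means maximal among proper filters.

The system is:

- *semisimple* if every filter on every algebra is an intersection of maximal filters;
- *distributive* if all its filter lattices are distributive;
- *hereditary* if the preimage of a maximal filter under a homomorphism is always maximal or improper.

The first condition is the semantic semisimplicity of [11]. The third is the semantic counterpart of the simple local inconsistency lemma of [11].

Let $p,q$ be disjoint $k$-tuples of distinct variables. A *local deduction theorem* is a family $\Phi$ of sets of formulas $I(p,q)$ such that, in every model,
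$$b\in\operatorname{Fg}(F\cup\{a\})\iff I(a,b)\subseteq F\text{ for some }I\in\Phi .$$
It is *global* if $\Phi$ consists of a single finite set.

For $k=1$ these are the usual notions for propositional logics. A variety $\mathcal V$ of finite type has an *equational system*, with $k=2$. Its axioms are the identities of $\mathcal V$, and its rules are symmetry, transitivity and compatibility with each operation. Its filters on $A$ are the congruences $\theta$ with $A/\theta\in\mathcal V$.

**Theorem C.** *Let $L$ be a semisimple system satisfying at least one of the following conditions.*

- **(a)** *$L$ has an antitheorem: a finite set $\Xi$ of formulas in one variable, no instance of which is contained in a proper filter.*
- **(b)** *There is a formula $p*q$ such that $a,b\in\operatorname{Fg}(\{a*b\})$ for every algebra $A$ and all $a,b\in A^k$.*
- **(c)** *$L$ is the equational system of a congruence permutable variety.*

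*Then the following are equivalent.*

1. *$L$ has a global deduction theorem.*
2. *$L$ is distributive and has a local deduction theorem.*
3. *$L$ is distributive and hereditary.*

For a propositional logic satisfying (a) and these conditions, put $\neg p=\bigcup_{\xi\in\Xi}I(p,\xi(p))$. Every maximal filter either contains $a$ or includes $\neg a$, but not both. Thus the law of the excluded middle holds with this single finite set as negation.

Two implications of Theorem C are standard.

(1)$\Rightarrow$(2). A global deduction theorem shows that $F\mapsto F\vee\operatorname{Fg}(\{a\})$ preserves intersections. By iteration and directed unions, $F\mapsto F\vee G$ preserves binary intersections for every filter $G$.

(2)$\Rightarrow$(3). Let $F=h^{-1}(M)$ with $M$ maximal, and let $a\notin F$. For every $b$ there is $I\in\Phi$ with $I(ha,hb)\subseteq M$. Then $I(a,b)\subseteq F$, so $b\in\operatorname{Fg}(F\cup\{a\})$.

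Sections 3 and 4 prove (3)$\Rightarrow$(1).

## 3. A uniform bound on derivations

In this section $L$ is semisimple and distributive and satisfies (a), (b) or (c). It need not be hereditary.

For a model $(A,F)$ and $X\subseteq A^k$, put $C^0(X)=F\cup X$. Obtain $C^{n+1}(X)$ from $C^n(X)$ by adding the conclusions of all rule instances whose premises lie in $C^n(X)$. Then
$$C^m(C^n(X))=C^{m+n}(X),\qquad C(X):=\bigcup_n C^n(X)=\operatorname{Fg}(F\cup X).$$
For $x,y,g\in A^k$ define
$$x\mathrel{\#_n}y\iff C^n(x)\cap C^n(y)=F,\qquad O_n(g)=\{x: g\mathrel{\#_n}x\}.$$
The sets $O_n(g)$ contain $F$ and decrease with $n$. Write $x\mathrel{\#}y$ if $x\mathrel{\#_n}y$ for all $n$, that is, if $C(x)\cap C(y)=F$. We add the base filter to the notation when necessary.

The models of $L$ form an elementary class, with a predicate for $F$. Since there are finitely many rules, $C^n(X)$ is first-order definable whenever $X$ is. Hence $\#_n$ and $O_n(g)$ are definable too, uniformly in all models.

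We often use compactness in the following form. If every tuple in every model satisfies some member of an increasing sequence of first-order conditions, then a single member holds for all tuples in all models.

**Lemma 1.** *For every $n$ there is $m$ such that, for all filters $F\subseteq G$ on any algebra, $x\mathrel{\#_m^F}y$ implies $x\mathrel{\#_n^G}y$.*

*Proof.* If $x\mathrel{\#^F}y$, distributivity gives
$$C_G(x)\cap C_G(y)=(G\vee C_F(x))\cap(G\vee C_F(y))=G.$$
Apply compactness to the structures $(A,F,G)$. ∎

**Lemma 2.** *If $M$ is a maximal filter on $A$ and $g\notin M$, then $O_n^M(g)=M$ for some $n$.*

*Proof.* We work over $M$, so $C(g)=A^k$.

Assume (a). By compactness there is $c$ such that $C^c(\Xi(a))=A^k$ for all $a\in A$. Fix $a$. The finite set $\Xi(a)$ lies in some $C^m(g)$. Thus $C^{m+c}(g)=A^k$, which gives $O_{m+c}(g)=M$.

Now assume (b) or (c), and suppose that $O_n(g)\ne M$ for all $n$.

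**Claim.** There is $c$ with the following property. Given any numbers $m_1,m_2,\dots$, there are $x_i\in O_{m_i}(g)\setminus M$ such that, for each $n$, some $s\in A^k$ satisfies $x_i\in C^{ci}(s)$ for all $i\le n$.

We first derive a contradiction from the claim. Let $m_i$ be the number that Lemma 1 provides for $(c+1)i$. By compactness, some elementary extension $(A',M')$ of $(A,M)$ contains an $s$ with $x_i\in C_{M'}^{ci}(s)$ for all $i$.

By semisimplicity, choose a maximal filter $N\supseteq M'$ with $g\notin N$. Maximality of $M$ gives $N\cap A^k=M$, so no $x_i$ lies in $N$. Maximality of $N$ gives $s\in C_N^d(g)$ for some $d\ge1$. Hence $x_d\in C_N^{(c+1)d}(g)$. But $g\mathrel{\#^N_{(c+1)d}}x_d$ by the choice of $m_d$. So $x_d\in N$, a contradiction.

*Proof of the claim under (b).* Compactness gives $c$ such that always $x,y\in C^c(x*y)$. Choose the $x_i\in O_{m_i}(g)\setminus M$ arbitrarily and take $s=x_1*(x_2*(\cdots*x_n))$.

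*Proof of the claim under (c).* Let $\pi$ be a Maltsev term. Given an element $o$, call the pairs $(o,a)$ *based*, and put
$$(o,a)+(o,b)=(o,\pi(a,o,b)).$$
The following hold in every model $(B,F)$, for every $o\in B$.

(i) *If $y\notin F$, then $C(y)$ contains a based pair outside $F$.* Choose a maximal $N\supseteq F$ omitting $y$, and choose $b$ with $(o,b)\notin N$. Permutability gives $C(y)\circ N=B^2$. So there is $a$ with $(o,a)\in C(y)$ and $(a,b)\in N$. Then $(o,a)\notin N$.

(ii) *If $x,y$ are based and $x\mathrel{\#}y$, then $x,y\in C(x+y)$.* The Maltsev identities give $x\in C(x+y)\vee C(y)$. Intersect with $C(x)$ and use distributivity. The argument for $y$ is symmetric.

(iii) *If $x,y$ are based, $e\mathrel{\#}x$ and $e\mathrel{\#}y$, then $e\mathrel{\#}(x+y)$.* This follows from $x+y\in C(x)\vee C(y)$ and distributivity.

By compactness there is $c$ such that (i) and (ii) hold with $C^c$ and $\#_c$ in place of $C$ and $\#$. Likewise, by (iii), for each $n$ there is $n'\ge n$ such that sums of two based pairs in $O_{n'}(e)$ always lie in $O_n(e)$.

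Return to $(A,M)$ and fix $o\in A$. Applying (i) to an element of $O_{n+c}(g)\setminus M$ shows that every $O_n(g)\setminus M$ contains a based pair. Put $t_1=0$. Given $t_i$, choose a based pair
$$x_i\in O_{\max(m_i,t_i')}(g)\setminus M.$$
Then choose $t_{i+1}\ge\max(t_i',c)$ so large that $C^c(x_i)\subseteq C^{t_{i+1}}(g)$. This is possible because $x_i\in C(g)$.

For a given $n$, put $s_n=x_n$ and $s_i=x_i+s_{i+1}$ for $i<n$. Downward induction gives $s_i\in O_{t_i}(g)$. Consequently
$$C^c(x_i)\cap C^c(s_{i+1})\subseteq C^{t_{i+1}}(g)\cap C^{t_{i+1}}(s_{i+1})=M.$$
By (ii), both $x_i$ and $s_{i+1}$ lie in $C^c(s_i)$. So $s=s_1$ works. ∎

The next lemma says that an element outside $F$ cannot be derived from elements arbitrarily far from it.

**Lemma 3.** *For every function $h:\omega\to\omega$ there is $T$ such that, in every model,*
$$g\in C^{h(t)}(O_t(g))\text{ for all }t\le T\quad\Longrightarrow\quad g\in F.$$

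*Proof.* Otherwise compactness gives a model and $g\notin F$ such that $g\in C(O_t(g))$ for all $t$. Choose a maximal $M\supseteq F$ omitting $g$. By Lemmas 2 and 1 there are $n,m$ with
$$O_m^F(g)\subseteq O_n^M(g)=M.$$
Then $g\in C_F(O_m^F(g))\subseteq M$, a contradiction. ∎

**Proposition 4.** *There is $D$ such that, in every model, $e\mathrel{\#_D}f$ implies $e\mathrel{\#}f$.*

*Proof.* We bound the depth on each side in turn.

*Step 1.* Let $K$ be the bound of Lemma 3 for $h(t)=t+1$. We show that in every model
$$C^K(e)\cap C(f)=F\quad\Longrightarrow\quad e\mathrel{\#}f.\tag{1}$$
Suppose that $e\mathrel{\#}f$ fails. Let $n$ be least with $C^n(e)\cap C(f)\ne F$, and choose $g\notin F$ in this intersection.

Suppose $n>K$. For $t\le K$ and $x\in C^{n-t-1}(e)$ we have
$$C^t(x)\cap C^t(g)\subseteq C^{n-1}(e)\cap C(f)=F.$$
Thus $C^{n-t-1}(e)\subseteq O_t(g)$, and so $g\in C^{t+1}(O_t(g))$. Lemma 3 gives $g\in F$, a contradiction. Hence $n\le K$, proving (1).

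*Step 2.* By (1) and compactness, for each $t$ there is $r(t)$ such that in every model
$$C^K(e)\cap C^{r(t)}(x)=F\quad\Longrightarrow\quad e\mathrel{\#_{K+t}}x.\tag{2}$$
Let $T$ be the bound of Lemma 3 for $h(t)=r(t)+1$, and put $R=\max_{t\le T}r(t)$.

Suppose again that $e\mathrel{\#}f$ fails. By (1) there is a least $n$ with $C^K(e)\cap C^n(f)\ne F$. Choose $g\notin F$ in this intersection.

Suppose $n>R$. For $t\le T$ and $x\in C^{n-r(t)-1}(f)$ we have
$$C^K(e)\cap C^{r(t)}(x)\subseteq C^K(e)\cap C^{n-1}(f)=F.$$
By (2), $e\mathrel{\#_{K+t}}x$. Since $C^t(g)\subseteq C^{K+t}(e)$, it follows that $x\in O_t(g)$. Therefore $g\in C^{r(t)+1}(O_t(g))$ for all $t\le T$, contradicting Lemma 3.

Hence $n\le R$, and $D=\max(K,R)$ works. ∎

## 4. Proofs of Theorems C and A

Assume now that $L$ is also hereditary.

**Proposition 5.** *In a model $(A,F)$, the filter $F$ is maximal or improper if and only if the following first-order sentence holds:*
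$$\forall x,y\ \big(x\mathrel{\#_D}y\ \to\ x\in F\text{ or }y\in F\big).\tag{3}$$

*Proof.* If $F$ is maximal and $x,y\notin F$, then $C(x)=C(y)=A^k$. So (3) holds by Proposition 4. It holds trivially if $F$ is improper.

Conversely, assume (3), and suppose that there are $a,b\notin F$ with $b\notin C(a)$. Passing to an elementary substructure containing $a$ and $b$, we may assume that $A$ is countable. List $A^k\setminus F$ as $x_1,x_2,\dots$, allowing repetitions.

Given $n$, put $g_n=x_n$. For $i=n-1,\dots,1$, use (3) to choose
$$g_i\in\big(C^D(x_i)\cap C^D(g_{i+1})\big)\setminus F.$$
Then $g_1\in C^{Di}(x_i)$ for all $i\le n$. These bounds do not depend on $n$. So some elementary extension $(A',F')$ contains $g\notin F'$ with $g\in C_{F'}(x_i)$ for every $i$.

Choose a maximal $M\supseteq F'$ omitting $g$. It omits every $x_i$, so $M\cap A^k=F$. Since $L$ is hereditary, $F$ is maximal. This contradicts the choice of $a$ and $b$. ∎

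**Proof of Theorem C, (3)$\Rightarrow$(1).** Let $W$ be the term algebra on the variables in $p,q$. Let $\mathcal X\subseteq 2^{W^k}$ be the set of its maximal or improper filters, with the product topology.

An ultralimit of filters $M_i\in\mathcal X$ is the preimage, under the diagonal embedding, of the filter of the ultraproduct of the models $(W,M_i)$. By Proposition 5 and heredity it belongs to $\mathcal X$. Hence $\mathcal X$ is closed, and therefore compact. Its subset
$$\mathcal U=\{N\in\mathcal X: p\notin N\text{ or }q\in N\}$$
is clopen in $\mathcal X$.

Fix $M\in\mathcal X\setminus\mathcal U$. This filter is maximal, and it includes no member of $\mathcal U$. By compactness of $\mathcal U$, there are $\varphi_1,\dots,\varphi_n\notin M$ such that each member of $\mathcal U$ contains some $\varphi_i$. Distributivity gives
$$M\vee\bigcap_i\operatorname{Fg}(\{\varphi_i\})=W^k.$$
So some $\psi\in\bigcap_i\operatorname{Fg}(\{\varphi_i\})$ lies outside $M$. This $\psi$ belongs to every member of $\mathcal U$.

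By compactness of $\mathcal X\setminus\mathcal U$, finitely many such formulas form a set $I(p,q)$ such that, for $M\in\mathcal X$, we have $I\subseteq M$ exactly when $M\in\mathcal U$.

Now let $A$ be any algebra and $a,b\in A^k$. Pull back along the homomorphism $W\to A$ sending $p,q$ to $a,b$. By heredity, every maximal filter $M$ on $A$ satisfies
$$I(a,b)\subseteq M\iff a\notin M\text{ or }b\in M.$$
By semisimplicity, a filter $F$ includes $I(a,b)$ exactly when every maximal filter containing $F\cup\{a\}$ contains $b$. By semisimplicity again, this means $b\in\operatorname{Fg}(F\cup\{a\})$. ∎

**Proof of Theorem A.** Necessity of the conditions is known [7, 16].

For sufficiency, the CEP implies that nontrivial subalgebras of simple algebras are simple. This says that the equational system of $\mathcal V$ is hereditary. It is also semisimple and distributive, and a global deduction theorem for it is precisely EDPC.

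For part 2, lattice reducts give condition (b), with
$$(x,y)*(u,v)=(x\wedge y\wedge u\wedge v,\ x\vee y\vee u\vee v).$$
If no nontrivial member has a one-element subalgebra, then the pairs $(f(x,\dots,x),x)$, for $f$ a basic operation, give condition (a). In either case Theorem C yields EDPC, so $\mathcal V$ is filtral.

For part 1, condition (c) holds, so some finite $I$ witnesses EDPC. We recall the step from EDPC to a discriminator term [3, 7]. In the free algebra on $x,y,z$, let
$$\alpha=\operatorname{Cg}(x,y),\qquad \beta=\operatorname{Cg}\big(I((x,y),(x,z))\big).$$
Then $(x,z)\in\beta\vee\alpha=\beta\circ\alpha$, so there is a term $t$ with $x\mathrel\beta t\mathrel\alpha z$.

Evaluate $x,y,z$ at elements $a,b,c$ of a simple algebra. If $a=b$, the kernel contains $\alpha$, so $t(a,b,c)=c$. If $a\ne b$, then $(a,c)\in\operatorname{Cg}(a,b)$, so the kernel contains $\beta$ and $t(a,b,c)=a$. ∎

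## 5. Proof of Theorem B

Let $\mathcal V$ be a semisimple variety of bounded residuated algebras. It is arithmetical, since it has lattice reducts and the Maltsev term
$$x\big((y\backslash z)\wedge1\big)\ \vee\ z\big((y\backslash x)\wedge1\big).$$
By Theorem A, it suffices to prove the CEP. We first extract a weak law of the excluded middle.

**Lemma 6.** *There is a unary term $\zeta$ such that, throughout $\mathcal V$,*
$$\zeta(1)=\bot,\qquad y\vee\zeta(y)=1\quad\text{for all }y\le1.$$

*Proof.* Let $\mathcal T$ be the set of unary terms $t$ such that $t(1)=\bot$ holds in $\mathcal V$. We claim that in every member of $\mathcal V$,
$$q\le1\ \text{ and }\ t(q)\wedge1\le q\text{ for all }t\in\mathcal T\quad\Longrightarrow\quad q=1.\tag{4}$$

Suppose that $q\ne1$ satisfies the premises. The subalgebra generated by $q$ has a simple quotient in which $q\ne 1$, and the premises persist there. So we may assume that $q$ generates a simple algebra.

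In the free algebra on $x$, the kernel $\mu$ of $x\mapsto q$ is then a maximal congruence omitting $(x,1)$. By permutability there is a term $t$ with
$$(\bot,t)\in\operatorname{Cg}(x,1),\qquad (t,1)\in\mu.$$
The first relation gives $t\in\mathcal T$, and the second gives $t(q)=1$. The premises now force $q=1$. This proves (4).

Since $\mathcal T$ is closed under joins, compactness shows that a single $t\in\mathcal T$ suffices in (4).

Every basic operation is monotone or antitone in each argument. Separating the positive and negative occurrences of $x$, write $t(x)=s(x,x)$, where $s$ is monotone in its first variable and antitone in its second. Put
$$\zeta(y)=s(1,y)\wedge1.$$
Then $\zeta(1)=\bot$. For $y\le1$ let $q=y\vee\zeta(y)$. Since $y\le q\le1$,
$$t(q)\wedge1=s(q,q)\wedge1\le s(1,y)\wedge1\le q.$$
Hence $q=1$. ∎

**Lemma 7.** *$\mathcal V$ has the CEP.*

*Proof.* Let $B$ be a subalgebra of $A\in\mathcal V$ and let $\theta$ be a congruence of $B$. For $a,b\in A$ consider three conditions:

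- (J) $a\le b\vee j$ for some $j\in B$ with $j\mathrel\theta\bot$;
- (M) $a\wedge u\le b$ for some $u\in B$ with $u\mathrel\theta\top$;
- (P) $ay\le b$ for some $y\in B$ with $y\le1$ and $y\mathrel\theta1$.

These are equivalent. Condition (J) gives (P) with $y=(j\backslash\bot)\wedge1$, because $ay\le by\vee jy\le b$. Condition (M) gives (P) with $y=(\top\backslash u)\wedge1$, because $ay\le a\wedge u$.

Conversely, assume (P) and put $z=\zeta(y)$. Then $z\mathrel\theta\bot$ and $y\vee z=1$. Therefore
$$a=a(y\vee z)\le b\vee\top z,$$
which gives (J). With $u=\bot/z$ we have $u\mathrel\theta\top$ and
$$a\wedge u=(a\wedge u)(y\vee z)\le ay\vee uz\le b,$$
which gives (M).

Write $a\preceq b$ when these conditions hold. By (J), this is a preorder compatible with $\vee$. By (M), it is compatible with $\wedge$. Let $\Theta$ be the associated equivalence relation.

Put ${\preceq^+}={\preceq}$ and ${\preceq^-}={\succeq}$. Conditions (J) and (M) say that $a\preceq^\varepsilon b$ holds exactly when $a\le b\vee w$ in $A^\varepsilon$, for some $w\in B$ that is $\theta$-related to the least element of $A^\varepsilon$.

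Let $f$ be an operator. This includes $\cdot$, $\backslash$ and $/$. Suppose that $a\preceq^{\varepsilon_i}b$, with witness $w$. Let $w'$ be the value of $f$ with $w$ in place $i$ and the greatest element of $A^{\varepsilon_l}$ in each other place $l$. Then $w'\in B$, and $w'$ is $\theta$-related to the least element of $A^{\varepsilon_0}$. For arbitrary values of the other arguments,
$$f(\dots,a,\dots)\le f(\dots,b,\dots)\vee w'\quad\text{in }A^{\varepsilon_0}.$$
Thus $f(\dots,a,\dots)\preceq^{\varepsilon_0}f(\dots,b,\dots)$. It follows that $\Theta$ is a congruence of $A$.

Finally let $a,b\in B$. If $a\mathrel\theta b$, then $y=(a\backslash b)\wedge1$ witnesses $a\preceq b$. If $a\preceq b$, then (J) gives $a/\theta\le b/\theta$. By symmetry, $\Theta\cap B^2=\theta$. ∎

This proves Theorem B.

## 6. The semisimple substructural logics

Axiomatic extensions of FL, in the signature of [11], correspond to varieties of bounded FL-algebras. We now describe the semisimple ones by equations. Put
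$$u^*=1\wedge\big((u\top)\backslash\bot\big)\wedge\big(\bot/(\top u)\big).$$
For $\mathrm{FL_w}$-algebras, where $1=\top$ and $0=\bot$, also put
$$\nu(x)=(x\backslash0)/x,\qquad d(x)=x^2\wedge\big(\nu(x)\backslash0\big)\wedge\big(0/\nu(x)\big).$$
Define $d_0=x$ and $d_{n+1}=d(d_n)$.

**Corollary 8.**

1. *A variety of bounded FL-algebras is semisimple if and only if, for some unary term $\delta$, it satisfies*
$$\delta(1)=1,\qquad\delta(x)\le x\wedge1,\qquad\delta(x)\vee\delta(x)^*=1.$$
2. *A variety of $\mathrm{FL_w}$-algebras is semisimple if and only if, for some $n$, it satisfies*
$$d_n\vee\big((d_n\backslash0)\wedge(0/d_n)\big)=1.$$

In the commutative case $d(x)=x^2$, so part 2 recovers Kowalski's theorem [9].

*Proof.* (1) A semisimple variety has a discriminator term $t$ by Theorem B. Put
$$\delta(x)=\big(t(1,x\wedge1,\bot)\backslash\bot\big)\wedge1.$$
In simple members, $\delta(a)$ is $1$ if $a\ge1$ and $\bot$ otherwise. So the equations hold.

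Conversely, let $A$ be subdirectly irreducible and satisfy the equations. For $a\in A$ put $u=\delta(a)$ and $v=u^*$. Then $u\vee v=1$, and $ucv=vcu=\bot$ for every $c$. Hence
$$uc=uc(u\vee v)=ucu=(u\vee v)cu=cu.$$
So $u$ is a central idempotent below $1$, and likewise $v$. Thus ${\uparrow}u$ and ${\uparrow}v$ are congruence filters [8, Chapter 3], with intersection ${\uparrow}1$. Subdirect irreducibility gives $u=1$ or $v=1$, and $v=1$ forces $u=\bot$.

Therefore $\delta(a)=\bot$ whenever $a<1$. A nonidentity congruence relates some $a<1$ to $1$. It then relates $\bot=\delta(a)$ to $\delta(1)=1$, so it is total.

(2) Since $d_n(1)=1$ and $d_n\le x$, sufficiency follows from part 1.

For necessity, call a unary term $s$ *large* if $d_n\le s$ holds in all $\mathrm{FL_w}$-algebras for some $n$. Call it *small* if $s\le\nu(d_n)$ holds in all of them for some $n$. The $d_n$ decrease, the $\nu(d_n)$ increase, and $w\le\nu(x)$ means $xwx=0$.

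Every unary term is large or small, by induction on terms:

- The terms $x$ and $1$ are large, and $0$ is small.
- Meets and products of large terms are large, since $d_{n+1}\le d_n^2$. A meet or product with a small term is small.
- A join of small terms is small. A join with a large term is large.
- If $s'$ is large, so is $s\backslash s'\ge s'$.
- If $s$ is small, then $s\backslash s'\ge\nu(d_n)\backslash0\ge d_{n+1}$ for some $n$.
- If $s$ is large and $s'$ is small, then $d_n^2(s\backslash s')d_n=0$ for some $n$. Hence $s\backslash s'\le\nu(d_{n+1})$.

The cases for $/$ are symmetric.

In a nontrivial semisimple variety, the term $\delta$ constructed in part 1 is not small, because $\delta(1)=1$ and $\nu(1)=0$. So $d_n\le\delta$ for some $n$. Since $d_n(1)=1$, the terms $d_n$ and $\delta$ agree on all simple members. The equation follows. ∎

Theorem A also applies without lattice bounds. A semisimple variety of residuated lattices is a discriminator variety exactly when it has the CEP. Commutative residuated lattices have the CEP [8], so **every semisimple variety of commutative residuated lattices is a discriminator variety**. The constant $\bot$, which is essential to the method of [11], is not needed in the commutative case.

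## 7. The hypotheses are needed

We use Jónsson's lemma: the subdirectly irreducible members of a congruence distributive variety generated by $\mathcal K$ lie in $\mathbf{HSP}_U(\mathcal K)$. We also use the fact that EDPC makes simplicity a first-order property.

**Example 9 (bounds in Theorem B, and the CEP in Theorem A).** Let $B$ be the four-element Boolean algebra. Let $S$ be the eight-element lattice consisting of a copy $\{a_-:a\in B\}$ placed entirely below a copy $\{a_+:a\in B\}$. Denote its least element by $o$, and define
$$a_+b_+=(a\wedge b)_+,\quad a_+b_-=b_-,\quad a_-b_+=(a\wedge b)_-,\quad a_-b_-=o.$$
This multiplication is associative, preserves finite joins in each argument, and has the top element as its unit. So $S$ is an integral residuated lattice. We do not name $o$ in the signature.

The polynomial $\big(o/(o/w^2)\big)^2$ takes the value $1$ at $w=1$ and the value $o$ elsewhere. Indeed, $a_-^2=o$ and $o/a_+=(\neg a)_-$, while $o/b_-$ is the top of the lower copy whenever $b_-\ne o$. Hence every subalgebra containing $o$ is simple.

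Every other subalgebra lies in the upper copy, which is a Boolean subalgebra. Its subdirectly irreducible quotients have two elements. Thus $S$ generates a semisimple arithmetical variety of finite type.

The upper copy is a nontrivial, nonsimple subalgebra of the simple algebra $S$. So this variety lacks the CEP and is not a discriminator variety.

**Example 10 (finite type).** Let $A_n$ be the four-element Boolean algebra with unary operators $f_0,f_1,\dots$, where $f_n$ swaps the atoms and every other $f_m$ is the identity. Each $A_n$ is simple.

An ultraproduct of these algebras is either some $A_n$ or the nonsimple four-element algebra in which every $f_m$ is the identity. So they generate a semisimple variety without EDPC. This variety is arithmetical, and it has the CEP by Lemma 7.

**Example 11 (conditions (a)–(c)).** Let $A=\mathbb Z\cup\{o\}$ be the median algebra of the star with centre $o$. Thus $m(x,y,z)$ is the repeated argument if there is one, and $o$ otherwise. Add the automorphism that shifts $\mathbb Z$ and fixes $o$, together with its inverse.

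The generated variety has finite type and is congruence distributive. It has the CEP, because median algebras do and the median congruence generated by an invariant relation is invariant.

A subalgebra of an ultrapower of $A$ is a star whose leaves form a free $\mathbb Z$-set. If distinct leaves $x,y$ are congruent, then $x=m(x,x,o)$ is congruent to $m(x,y,o)=o$. The congruences are therefore exactly those that collapse a union of orbits to $o$.

It follows that the simple algebra $A$ is the only subdirectly irreducible member, up to isomorphism. So the variety is semisimple. An ultrapower with more than one orbit of leaves is not simple, so EDPC fails.

Finally, distributivity is needed. Vector spaces over $\mathbb F_2$ form a semisimple congruence permutable variety of finite type with the CEP, and it is not a discriminator variety.
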